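\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Hlog}{\mathfrak{H}^{*1}}
\newcommand{\cD}{\mathcal{D}^{\delta}_-}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Inversion of the Horospherical Transform]
{A Short Proof of Rubin's Inversion Formulas for the Horospherical Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Rubin found two ways to recover a function on the hyperbolic space $\hn$ from its integrals over horospheres. One uses mean value operators and covers $L^p$ functions with $1\le p<2$. The other applies a polynomial of the Beltrami--Laplace operator to a dual transform and covers test functions. We give a short self-contained proof of both theorems in all dimensions, and we correct a sign in the two-dimensional formula. Besides standard properties of spherical means, the proof uses the beta integral, a change of variable, and an integration by parts. It needs neither Fourier analysis on $\hn$ nor integrals of the Semyanistyi type.
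\end{abstract}

\maketitle

\section{Introduction}

A horosphere in the real hyperbolic space $\hn$, $n\ge2$, is a limit of geodesic spheres whose centers recede to infinity. The \emph{horospherical}, or \emph{Gelfand--Graev}, \emph{transform} $\fH f$ records the integrals of a function $f$ over these hypersurfaces. The classical inversion formulas \cite{GGV} contain divergent integrals, read as distributions. Rubin \cite{Ru17} obtained formulas without such integrals by two methods: (a) fractional differentiation of mean values of $\fH f$, for continuous and $L^p$ functions, and (b) application of a polynomial of the Beltrami--Laplace operator, for $f\in C_c^\infty(\hn)$. These results also appear in \cite[Chapter 6]{Ru15}. Bray and Rubin \cite{BR19} extended them to horospheres of lower dimension, quoting the main analytic lemmas from \cite{Ru15,Ru17}.

The proof of (b) in \cite{Ru17} has two stages. First, two dual transforms of $\fH f$ are identified with potentials $Q^{n-1}f$ and $Q^nf$. This involves explicit dual transforms of zonal functions, a duality relation, a meromorphic family of Semyanistyi type integrals, and a limit at a pole of that family. Then the potentials are inverted in three separate lemmas. The first of them is derived formally from a spherical Fourier transform, with the Darboux equation indicated as the way to a rigorous proof.

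Our aim is to replace each stage by a computation of a few lines.
\begin{itemize}
\item In the variable $2\sinh(t/2)$, the average of $\fH f$ over the horospheres at signed distance $t$ from a point is, up to an exponential factor, the \emph{Euclidean} Radon transform of a radial function. The logarithmic dual transform thus becomes an integral over $\R^n$ against $\log|z_n|$ (Lemma \ref{flat}).
\item In the variable $\tau=\cosh r-1$, the radial Laplacian is built from $d/d\tau$ and the Euler operator, and the latter acts as a scalar on moments in $\tau$. This gives one recursion, and its derivative in the parameter settles the logarithmic case (Lemma \ref{rec}).
\end{itemize}
For (a) we keep Rubin's scheme, and the gain is smaller. A single lemma yields all four of his differentiation formulas together with the existence of $\fH f$, for which \cite{Ru17} uses duality and a tabulated integral.

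Several ingredients are known, although we prove them here. Lemma \ref{slice} is \cite[Lemma 4.1]{Ru17}; for zonal functions see \cite{BR99,Ko}. The variable $2\sinh(t/2)$ is the one in Selberg's transform \cite{Se}. The closest relative of Lemma \ref{flat} is in \cite[Section 3]{BR19}, where weighted integrals of $\fH f$ are found by Fubini's theorem in terms of an Abel integral of the weight. Inverting potentials by the Darboux equation is the method of Helgason \cite{H11} followed in \cite{Ru17}. Gindikin \cite{Gi} links the horospherical and Euclidean problems in another way, by deforming cycles of hyperplane sections, and arrives at different formulas. For other inversion methods, see Berenstein and Casadio Tarabusi \cite{BC} and Helgason \cite{H08}.

\medskip
{\bf Plan of the paper.} Section 2 fixes the notation and treats spherical means. Section 3 expresses averages of $\fH f$ as Euclidean integrals. Section 4 proves Theorems \ref{A} and \ref{B}. These are Theorems 4.7 and 4.13 of \cite{Ru17}, with the same hypotheses and constants, except for one sign that has to be changed (Remark \ref{sign}). References to \cite{BR19,Ru17} are to the arXiv versions.

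\section{Preliminaries}

\subsection{Basic Definitions}
On $\R^{n+1}$, let $[x,y]=x_{n+1}y_{n+1}-x_1y_1-\dots-x_ny_n$, and put
\[
\hn=\{x:[x,x]=1,\ x_{n+1}>0\},\qquad \Gamma_+=\{\xi:[\xi,\xi]=0,\ \xi_{n+1}>0\},
\]
\[
x_0=(0,\dots,0,1),\qquad \xi_0=(0,\dots,0,1,1),\qquad \delta=(n-1)/2 .
\]
The group $G=SO_0(n,1)$ acts on both sets, and $K=SO(n)$, with probability Haar measure $dk$, is the stabilizer of $x_0$. For $x\in\hn$ we choose $\rho_x\in G$, smooth in $x$, with $\rho_xx_0=x$. The space $\hn$ carries its Riemannian measure $dx$. The cone carries the measure
\begin{equation}\label{cone}
\int_{\Gamma_+}\vp(\xi)\,d\xi=\int_\R e^{(n-1)t}\,dt\int_K\vp(e^tk\xi_0)\,dk ,
\end{equation}
which is $G$-invariant, being a multiple of $d\xi_1\cdots d\xi_n/\xi_{n+1}$.

Functions are Borel measurable. The class $C_\mu(\hn)$ consists of the continuous $f$ with $f(x)=O(x_{n+1}^{-\mu})$. On a function of $s=[x,y]=\cosh d(x,y)$, with $y$ fixed, the Beltrami--Laplace operator $\Delta_H$ acts as
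\begin{equation}\label{L}
L=(s^2-1)\frac{d^2}{ds^2}+ns\frac{d}{ds}=\frac1w\,\frac{d}{ds}\,(s^2-1)\,w\,\frac{d}{ds},\qquad w=(s^2-1)^{n/2-1}.
\end{equation}

We write polar coordinates in $\R^d$, $d\ge1$, in the form
\begin{equation}\label{polar}
z=\sqrt{2\tau}\,\theta,\qquad dz=\frac{(2\pi)^{d/2}}{\Gamma(d/2)}\,\tau^{d/2-1}\,d\tau\,d_*\theta ,
\end{equation}
where $d_*\theta$ is the uniform probability measure on $S^{d-1}$. For $\alpha>0$, let
\[
(I_-^\alpha g)(s)=\frac1{\Gamma(\alpha)}\int_s^\infty (r-s)^{\alpha-1}g(r)\,dr,
\]
and let $\Lambda_\alpha$ be the class of $g$ with $\int_c^\infty|g(s)|\,s^{\alpha-1}ds<\infty$ for every $c>1$.

\subsection{Spherical Means}
The mean of $f$ over the sphere $\{y:[x,y]=s\}$ is denoted by $(M_xf)(s)$, or briefly by $g_x(s)$. Thus
\begin{equation}\label{mean}
g_x(y_{n+1})=\int_K f(\rho_xky)\,dk,\qquad y\in\hn .
\end{equation}
In geodesic polar coordinates about $x$, with $\sigma_{n-1}$ the area of $S^{n-1}$,
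\begin{equation}\label{conv}
\int_{\hn}h([x,y])f(y)\,dy=\sigma_{n-1}\int_1^\infty h(s)\,g_x(s)\,w(s)\,ds .
\end{equation}
Let $a_r\in G$ be the hyperbolic rotation by $r$ in the $(x_n,x_{n+1})$-plane. The next three lemmas are standard; cf.\ \cite{Liz}, \cite[Lemma 4.4]{Ru17}, and \cite[Chapter II]{H00}, respectively.

\begin{lemma}\label{cont}
Let $X=L^p(\hn)$, $1\le p<\infty$, or $X=C_0(\hn)$. If $f\in X$, then $s\mapsto g_{(\cdot)}(s)$ is a continuous map $[1,\infty)\to X$, equal to $f$ at $s=1$.
\end{lemma}

\begin{proof}
Lift $f$ to $F(\rho)=f(\rho x_0)$, which lies in $L^p(G)$ or $C_0(G)$. The lift of $g_{(\cdot)}(\cosh r)$ is $\int_KF(\rho ka_r)\,dk$. As $G$ is unimodular, right translations are isometric and strongly continuous. By Minkowski's inequality,
\[
\|g_{(\cdot)}(\cosh r)-g_{(\cdot)}(\cosh r')\|\le\|F(\cdot\,a_r)-F(\cdot\,a_{r'})\|\to0\quad\text{as } r'\to r.\qedhere
\]
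\end{proof}

\begin{lemma}\label{decay}
Let $\alpha>0$. If $f\in L^p(\hn)$ with $1\le p<(n-1)/\alpha$, or $f\in C_\mu(\hn)$ with $\mu>\alpha$, then $M_x|f|\in\Lambda_\alpha$ for every $x$.
\end{lemma}

\begin{proof}
In the first case, $(M_x|f|)^p\le M_x|f|^p$, so \eqref{conv} with $h=1$ shows that $s^{(n-1)/p}M_x|f|\in L^p((c,\infty),ds/s)$. The negative power $s^{\alpha-(n-1)/p}$ lies in $L^{p'}((c,\infty),ds/s)$, and H\"older's inequality applies. In the second case, $[x,y]\le2x_{n+1}y_{n+1}$ gives $(M_x|f|)(s)=O(s^{-\mu})$.
\end{proof}

\begin{lemma}\label{darboux}
If $f\in C_c^\infty(\hn)$, then $g_x(s)$ is smooth on $\hn\times[1,\infty)$ and vanishes for large $s$, locally uniformly in $x$. It satisfies the Darboux equation $\Delta_Hg_x(s)=Lg_x(s)$, where $\Delta_H$ acts in $x$ and $L$ in $s$.
\end{lemma}

\begin{proof}
The claim about the support is clear. By \eqref{mean} with $y=a_rx_0$, the function $g_x(\cosh r)$ is smooth in $(x,r)$ and even in $r$. The operator $d/ds=(\sinh r)^{-1}d/dr$ preserves these two properties, whence the smoothness up to $s=1$. Now apply $\Delta_H$ to \eqref{conv} with an arbitrary $h\in C_c^\infty(1,\infty)$. By \eqref{L},
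\[
\int_1^\infty h\,(\Delta_Hg_x)\,w\,ds=\int_1^\infty (Lh)\,g_x\,w\,ds=\int_1^\infty h\,(Lg_x)\,w\,ds .\qedhere
\]
\end{proof}

\section{The Horospherical Radon Transform}

\subsection{Definitions}
For $\xi\in\Gamma_+$, the number $(\fH f)(\xi)$ is the integral of $f$ over the horosphere $\{y\in\hn:[y,\xi]=1\}$ with respect to the induced Riemannian measure. For $\xi=e^t\xi_0$, this horosphere consists of the points
\[
y(v)=\big(v,\ \sinh t+\tfrac12e^t|v|^2,\ \cosh t+\tfrac12e^t|v|^2\big),\qquad v\in\R^{n-1}.
\]
Since $dy_n=dy_{n+1}$ on it, the induced metric is $|dv|^2$. Therefore
\begin{equation}\label{H}
(\fH f)(e^t\rho\,\xi_0)=\int_{\R^{n-1}}f(\rho\,y(v))\,dv,\qquad\rho\in G,
\end{equation}
in agreement with \cite{Ru17}. As in that paper, the shifted dual, dual, and logarithmic dual transforms of a function $\vp$ on $\Gamma_+$ are
\[
(\fH_x^*\vp)(t)=\int_K\vp(e^t\rho_xk\xi_0)\,dk,\qquad(\fH^*\vp)(x)=(\fH_x^*\vp)(0),
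\]
\[
(\Hlog\vp)(x)=\gamma_n'\int_{\Gamma_+}\vp(\xi)\log\left|\frac{[x,\xi]-1}{[x,\xi]^{1/2}}\right|\frac{d\xi}{[x,\xi]^{n/2}},\qquad \gamma_n'=-\frac{\pi^{-n/2}}{2^{n-1}\Gamma(n/2)} .
\]

\subsection{Reduction to Euclidean Integrals}

\begin{lemma}\label{slice}
Let $\vp=\fH f$, $x\in\hn$, $t\in\R$. Then
\begin{equation}\label{sl}
e^{\delta t}(\fH_x^*\vp)(t)=\int_{\R^{n-1}}g_x\big(\cosh t+\tfrac12|z'|^2\big)\,dz'=(2\pi)^\delta(I_-^\delta g_x)(\cosh t).
\end{equation}
This holds in $[0,\infty]$ if $f\ge0$, and for general $f$ whenever it is finite for $|f|$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_xk$ in \eqref{H} and integrate over $K$. By \eqref{mean}, the result is $\int g_x(\cosh t+\frac12e^t|v|^2)\,dv$. Set $z'=e^{t/2}v$ and use \eqref{polar} with $d=n-1$.
\end{proof}

\begin{lemma}\label{flat}
Let $f\in C_c(\hn)$, $\vp=\fH f$, and let $\kappa$ be even and locally integrable on $\R$. For both $\beta=n/2$ and $\beta=n/2-1$,
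\begin{equation}\label{fl}
\int_{\Gamma_+}\vp(\xi)\,\kappa\!\left(\frac{[x,\xi]-1}{[x,\xi]^{1/2}}\right)\frac{d\xi}{[x,\xi]^{\beta}}=\int_{\R^n}g_x\big(1+\tfrac12|z|^2\big)\,\kappa(z_n)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=e^t\rho_xk\xi_0$, so that $[x,\xi]=e^t$. By the invariance of \eqref{cone}, the left side equals
\[
\int_\R\big\{e^{\delta t}(\fH_x^*\vp)(t)\big\}\,\kappa\big(2\sinh\tfrac t2\big)\,e^{\mp t/2}\,dt .
\]
The factor in braces is even in $t$ by \eqref{sl}, so $e^{\mp t/2}$ may be replaced by $\cosh(t/2)$. Put $z_n=2\sinh(t/2)$. Then $dz_n=\cosh(t/2)\,dt$ and $\cosh t=1+z_n^2/2$, and the first equality in \eqref{sl} gives \eqref{fl} with $z=(z',z_n)$. The same computation for $|f|$ and $|\kappa|$ shows that the integrals converge absolutely.
\end{proof}

\section{Inversion Formulas}

\subsection{The Method of Mean Value Operators}
By \eqref{sl}, the data determine $I_-^\delta g_x$, and it remains to undo $I_-^\delta$. Rubin's four expressions for the fractional derivative are as follows; powers of $s$ act by multiplication.
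\begin{align}
\cD\psi&=(-1)^m\psi^{(m)}, &&n=2m+1,\label{D1}\\
\cD\psi&=(-1)^ms^{1/2}\big[s^{m-1/2}I_-^{1/2}s^{-m}\psi\big]^{(m)}, &&n=2m,\label{D2}\\
\cD\psi&=(-1)^ms^{1/2}\big[s^{1/2}I_-^{1/2}s^{-1}\psi^{(m-1)}\big]', &&n=2m,\label{D3}\\
\cD\psi&=(-1)^m\big[I_-^{1/2}\psi\big]^{(m)}, &&n=2m.\label{D4}
\end{align}

\begin{lemma}\label{abel}
Let $g\in\Lambda_\delta$; in the case \eqref{D4}, let $g\in\Lambda_{n/2}$. Then $\psi=I_-^\delta g$ converges absolutely for almost all $s>1$, and for all $s>1$ if $n\ge3$. Once every operation but the last differentiation is carried out, each of \eqref{D1}--\eqref{D4} becomes
\begin{equation}\label{last}
(\cD\psi)(s)=-s^{\varepsilon}\frac{d}{ds}\int_s^\infty r^{-\varepsilon}g(r)\,dr,\qquad s>1,
\end{equation}
where $\varepsilon=0$ for \eqref{D1}, \eqref{D4} and $\varepsilon=1/2$ for \eqref{D2}, \eqref{D3}.
\end{lemma}

\begin{proof}
By linearity we may take $g\ge0$. For $\alpha,\beta>0$ we have the classical composition rules \cite{SKM}, valid in $[0,\infty]$:
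\begin{equation}\label{comp}
I_-^\beta I_-^\alpha g=I_-^{\alpha+\beta}g,\qquad s^\alpha I_-^\beta s^{-\alpha-\beta}I_-^\alpha g=I_-^{\alpha+\beta}s^{-\beta}g .
\end{equation}
Indeed, by Tonelli's theorem the first is the beta integral, and the second is
\[
\int_s^r(u-s)^{\beta-1}(r-u)^{\alpha-1}\frac{du}{u^{\alpha+\beta}}=B(\alpha,\beta)\,\frac{(r-s)^{\alpha+\beta-1}}{s^\alpha r^\beta},
\]
which $u\mapsto1/u$ reduces to the beta integral.

For $\alpha\ge1$ and $h\ge0$, comparison of $(r-s)^{\alpha-1}$ with $r^{\alpha-1}$ shows that $I_-^\alpha h$ is finite for all $s>1$ exactly when $h\in\Lambda_\alpha$. In that case, if $\alpha=j$ is an integer, the first rule in \eqref{comp} gives
\begin{equation}\label{int}
(-d/ds)^{j-1}I_-^jh=I_-^1h\qquad\text{for all } s>1 .
\end{equation}
This settles \eqref{D1}. For $n=2m$, the rules \eqref{comp} with $\alpha=m-1/2$, $\beta=1/2$ read
\[
I_-^{1/2}\psi=I_-^mg,\qquad s^{m-1/2}I_-^{1/2}s^{-m}\psi=I_-^ms^{-1/2}g .
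\]
Since $s^{-1/2}g\in\Lambda_m$, the last function is finite, and so $\psi$ is finite almost everywhere. By \eqref{int}, these two identities settle \eqref{D4} and \eqref{D2}. Finally, $(-1)^{m-1}\psi^{(m-1)}=I_-^{1/2}g$ almost everywhere: this is trivial for $m=1$, and for $m\ge2$ it follows from \eqref{int}, because $\psi=I_-^{m-1}I_-^{1/2}g$ is finite. The second rule with $\alpha=\beta=1/2$ now settles \eqref{D3}.
\end{proof}

\begin{theorem}\label{A}
Suppose that $f\in L^p(\hn)$, $1\le p<2$, or $f\in C_\mu(\hn)$, $\mu>(n-1)/2$. Then $\vp=\fH f$ converges absolutely, almost everywhere in the first case and everywhere in the second. Put
\[
\psi_x(\cosh t)=(2\pi e^{-t})^{-\delta}(\fH_x^*\vp)(t),\qquad t>0,
\]
and define $\cD$ by \eqref{D1}, \eqref{D2}, or \eqref{D3}. Then
\begin{equation}\label{invA}
(\cD\psi_x)(s)=(M_xf)(s),\qquad f(x)=\lim_{s\to1}(\cD\psi_x)(s),
\end{equation}
with the limit in the $L^p$-norm or uniform, respectively. If $n$ is even and $p<2(n-1)/n$ or $\mu>n/2$, then \eqref{D4} may also be used.

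For $f\in C_\mu$, the first equality in \eqref{invA} holds for all $x$ and all $s>1$. For $f\in L^p$, it holds for every $x$ and almost all $s$. It also holds for every $s>1$ and almost all $x$, with the last derivative taken as the $L^p$-limit of difference quotients.
\end{theorem}

\begin{proof}
By Lemma \ref{decay}, $M_x|f|\in\Lambda_\delta$, and $M_x|f|\in\Lambda_{n/2}$ under the stronger hypotheses. Lemmas \ref{abel} and \ref{slice}, applied to $|f|$, show that $(\fH_x^*\fH|f|)(t)<\infty$ for almost all $t$. Hence $\fH|f|<\infty$ almost everywhere. For $f\in C_\mu$, finiteness everywhere is immediate from \eqref{H} with $\rho\in K$.

Lemma \ref{slice} now gives $\psi_x=I_-^\delta g_x$, so \eqref{last} holds with $g=g_x$. By Lebesgue's differentiation theorem, its right side equals $g_x(s)$ for almost all $s$. The corresponding difference quotient is
\[
\frac1h\int_s^{s+h}(s/r)^\varepsilon g_x(r)\,dr .
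\]
By Lemma \ref{cont} and Minkowski's inequality, for every $s>1$ it tends to $g_x(s)$ as $h\to0$, in $L^p$ or uniformly. By the same lemma, $g_x(s)\to f(x)$ in the same sense as $s\to1$.
\end{proof}

\begin{remark}
The bounds $p<2$ and $\mu>\delta$ are sharp, as noted in \cite{Ru17}. The $K$-invariant function $f(x)=x_{n+1}^{-\delta}/\log(2x_{n+1})$ lies in $C_\delta$ and in every $L^p$ with $p\ge2$, while $\fH f\equiv\infty$ by \eqref{sl} with $x=x_0$.
\end{remark}

\subsection{Polynomials of the Beltrami--Laplace Operator}
Let $f\in C_c^\infty(\hn)$. Define
\[
D_\alpha=-\Delta_H-\alpha(n-1-\alpha),\qquad
\cP_\ell(\Delta_H)=D_1\cdots D_\ell=(-1)^\ell\prod_{i=1}^\ell\big[\Delta_H+i(n-1-i)\big],
\]
and consider the moments of the spherical mean,
\[
(J_\alpha f)(x)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}g_x(1+\tau)\,d\tau\quad(\alpha>0),\qquad J_0f=f .
\]
By Lemma \ref{darboux}, they are smooth in $(\alpha,x)$ for $\alpha>0$ and may be differentiated under the integral sign. Put $\dot J_\alpha=\partial J_\alpha/\partial\alpha$. For $\alpha<n/2$, the moment $J_\alpha f$ is a multiple of Rubin's potential $Q^{2\alpha}f$, and the first identity below corresponds to \cite[Lemma 2.9]{Ru17}. The present normalization has no pole at $\alpha=n/2$.

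\begin{lemma}\label{rec}
For $\alpha\ge1$ and $m=n/2$,
\begin{equation}\label{R}
D_\alpha J_\alpha f=(n-2\alpha)J_{\alpha-1}f,\qquad D_m\dot J_mf=-2J_{m-1}f-J_mf .
\end{equation}
\end{lemma}

\begin{proof}
With $\tau=s-1$ and $E=\tau\,d/d\tau$, the operator \eqref{L} is
\[
L=E(E+n-1)+(2E+n)\frac{d}{d\tau}.
\]
For smooth compactly supported $h$ on $[0,\infty)$, integration by parts gives $\int_0^\infty\tau^{\alpha-1}Eh\,d\tau=-\alpha\int_0^\infty\tau^{\alpha-1}h\,d\tau$. So we may apply the Darboux equation under the integral defining $J_\alpha f$ and then replace $E$ by $-\alpha$. The result is
\begin{equation}\label{key}
D_\alpha J_\alpha f=(n-2\alpha)\cdot\frac{-1}{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}g_x'(1+\tau)\,d\tau,\qquad\alpha>0 .
\end{equation}
For $\alpha\ge1$ the factor after the dot is $J_{\alpha-1}f$, which proves the first identity. For the second, differentiate \eqref{key} in $\alpha$ at $\alpha=m$, where $n-2\alpha=0$ and $\partial D_\alpha/\partial\alpha=2\alpha-n+1=1$.
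\end{proof}

\begin{theorem}\label{B}
Let $f\in C_c^\infty(\hn)$ and $\vp=\fH f$.

\noindent{\rm(i)} For odd $n$,
\[
f=\lambda_n\,\cP_{(n-1)/2}(\Delta_H)\,\fH^*\vp,\qquad\lambda_n=\frac{2^{1-n}\pi^{1-n/2}}{\Gamma(n/2)} .
\]
{\rm(ii)} For $n=2$,
\begin{equation}\label{two}
f=-\Delta_H\Hlog\vp-\frac1{4\pi}\int_{\Gamma_+}\vp(\xi)\,d\xi .
\end{equation}
{\rm(iii)} For even $n\ge4$,
\[
f=\cP_{n/2}(\Delta_H)\,\Hlog\vp .
\]
\end{theorem}

\begin{proof}
Let $N=(n-2)!!$, with $0!!=1$. Iteration of \eqref{R} gives
\begin{equation}\label{it}
\cP_\ell(\Delta_H)J_\ell f=(n-2)(n-4)\cdots(n-2\ell)\,f=Nf\qquad\text{for }\ell=\lfloor\delta\rfloor .
\end{equation}
If $n$ is odd, then \eqref{sl} at $t=0$ reads $\fH^*\vp=(2\pi)^\delta J_\delta f$. Since $\Gamma(n/2)=2^{-\delta}\sqrt\pi\,N$, we have $\lambda_n(2\pi)^\delta N=1$, and (i) follows.

Let $n=2m$. Apply Lemma \ref{flat} with $\kappa=\log|\cdot|$ and $\beta=m$, and pass to the coordinates \eqref{polar}. There $\log|z_n|=\frac12\log\tau+\log(\sqrt2\,|\theta_n|)$, and the last term is integrable on the sphere. Since $\gamma_n'(2\pi)^m=-1/N$, we get
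\begin{equation}\label{log}
\Hlog\vp=-\frac1{2N}\big(\dot J_mf+c_nJ_mf\big)
\end{equation}
with a constant $c_n$. Its value is irrelevant, because $D_mJ_mf=0$ by \eqref{R}. The second identity in \eqref{R} yields
\begin{equation}\label{fin}
N\,D_m\Hlog\vp=J_{m-1}f+\tfrac12J_mf .
\end{equation}
If $m\ge2$, apply $\cP_{m-1}(\Delta_H)$. It annihilates $J_mf$, since $D_{m-1}=D_m$, and it takes $J_{m-1}f$ to $Nf$ by \eqref{it}. This proves (iii). If $m=1$, then \eqref{fin} reads $-\Delta_H\Hlog\vp=f+\frac12J_1f$. Lemma \ref{flat} with $\kappa=1$ and $\beta=0$ gives $\int_{\Gamma_+}\vp\,d\xi=2\pi J_1f$, which proves (ii).
\end{proof}

\begin{remark}\label{sign}
In \cite[Theorem 4.13(ii)]{Ru17}, the last term of \eqref{two} has a plus sign. That sign comes from \cite[Proposition 2.13]{Ru17}, which is repeated in \cite[Section 4.1]{BR19}, and the formula so printed fails whenever $\int f\,dx\ne0$. Here is a check that does not use Lemma \ref{rec}. For $n=2$, \eqref{log} and \eqref{conv} give
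\[
(\Hlog\vp)(x)=-\frac1{4\pi}\int_{\mathbb H^2}f(y)\log([x,y]-1)\,dy+\mathrm{const},\qquad
\int_{\Gamma_+}\vp\,d\xi=2\pi J_1f=\int_{\mathbb H^2}f\,dy .
\]
Since $L\log(s-1)=1$, outside the support of $f$ we have $-\Delta_H\Hlog\vp=\frac1{4\pi}\int\vp\,d\xi$. This quantity must be subtracted to obtain $f(x)=0$ there.
\end{remark}

\end{document}
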